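\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newcommand{\yd}{{_{H}^{H}\mathcal{YD}}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}

\begin{document}
\title[Bosonizations beyond the dual Chevalley property]{Cocycle deformations and bosonizations beyond the dual Chevalley property}
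\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Hopf algebra of any dimension, over any field and with any coradical, is a cocycle deformation of a bosonization over its Hopf coradical as soon as a third hypercohomology group of its diagram vanishes. If the coradical is a Hopf subalgebra with an ad-invariant integral, vanishing is needed only from internal degree $2d$ on, where $d$ is the first positive degree in which the associated graded algebra has second Hochschild cohomology. The bound $2d$ is optimal for every $d$.
\end{abstract}
\keywords{Hopf coradical, cocycle deformation, bosonization, Yetter-Drinfeld module, Gerstenhaber-Schack cohomology.}
\maketitle
\tableofcontents

\section*{Introduction}

Let $A$ be a Hopf algebra over a field $\Bbbk$ and let $H$ be a Hopf subalgebra containing the coradical. There is always a smallest such $H$, the Hopf coradical, cf.\ \cite{AC}. The wedge powers of $H$ filter $A$, and $\gr A=R\#H$ for a graded bialgebra $R$ in $\yd$, the diagram. Angiono, Ardizzoni and Menini \cite[Theorem 5.6]{AAM} proved that, if $\mathrm{H}^3_{\YD}(R,\Bbbk)=0$, then $A$ is a cocycle deformation of a bosonization $E\#H$ with $\gr E\cong R$. They assume that $\dim A<\infty$, that $\operatorname{char}\Bbbk=0$, and that $H$ equals the coradical (the dual Chevalley property).

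Our goal, reached in Theorem \ref{teo:main}, is to remove these three assumptions and to weaken the cohomological one. We define groups $\HH^3(R)_s$, one for each internal degree $s$, which in the setting of \cite{AAM} are the homogeneous components of $\mathrm{H}^3_{\YD}(R,\Bbbk)$. The conclusion above holds for \emph{every} Hopf algebra such that $\HH^3(R)_s=0$ for $s\geq1$. If $H$ has an ad-invariant integral, for instance if it is a group algebra or is semisimple and cosemisimple, then it suffices that
\[
\HH^3(R)_s=0\quad\text{for }s\geq 2d,\qquad\text{where }\mathrm{H}^2(\gr A,\Bbbk)_s=0\text{ for }0<s<d.
\]

Results with no cohomological hypothesis are known for particular classes. Among them are finite-dimensional pointed Hopf algebras with abelian group in characteristic zero \cite{AG}; see \cite{Xi} for an extension to almost all characteristics when the group has odd order. Our argument uses no classification and no presentation of $R$.

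The plan is the following. Section \ref{sec:1} introduces the groups $\HH^n(R)_s$ and computes them by a Gerstenhaber-Schack bicomplex (Proposition \ref{pro:GS}).

The proof in \cite{AAM} starts from a bilinear coalgebra projection onto $H$, which is not available in our generality. In Section \ref{sec:2} we construct the projection and the cocycle together, one degree at a time (Proposition \ref{pro:lift}).

In Section \ref{sec:3} we show that an ad-invariant integral solves the problem in all degrees below $2d$ (Proposition \ref{pro:double}). The main theorem is deduced in Section \ref{sec:4}.

Section \ref{sec:5} gives classes of Hopf algebras for which the hypothesis is automatic, and then tests its sharpness. It cannot be omitted, it cannot be replaced by $\mathrm{H}^3_{\YD}(R,\Bbbk)=0$, and $2d$ cannot be replaced by $2d+1$. We do not decide whether it can be omitted for finite-dimensional Hopf algebras in characteristic zero.

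\section*{Preliminaries}

The field $\Bbbk$ is arbitrary. Antipodes need not be bijective, so $\yd$ is in general only pre-braided.

A \emph{filtration of $A$ over a Hopf subalgebra $H$} is an exhaustive algebra and coalgebra filtration $A_{(0)}\subseteq A_{(1)}\subseteq\cdots$ with $A_{(0)}=H$. We fix one, and write $G:=\gr A$ and $\varpi:G\to H$ for the projection. By Radford's theorem \cite{Ra}, a bialgebra with a bialgebra projection onto a Hopf subalgebra $H$ is the bosonization of its right coinvariants. Thus $G=R\#H$, where $R:=G^{\mathrm{co}\,\varpi}$ is a graded bialgebra in $\yd$ with $R_0=\Bbbk$.

If $H$ contains the coradical, then $A_{(n)}:=\wedge^{n+1}H$ is a filtration over $H$, the \emph{standard} one, cf.\ \cite[\S5.2]{Mo} and \cite{AC}. In this case $A_{(i+j-1)}=A_{(i-1)}\wedge A_{(j-1)}$, so the components $R_{i+j}\to R_i\ot R_j$ of the comultiplication are injective. That is, $R$ is coradically graded.

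A \emph{cocycle} is a unital convolution invertible map $\sigma:A\ot A\to\Bbbk$ with
\[
\sigma(x_1,y_1)\sigma(x_2y_2,z)=\sigma(y_1,z_1)\sigma(x,y_2z_2).
\]
The Hopf algebra $A^\sigma$ is the coalgebra $A$ with multiplication $\sigma*m*\sigma^{-1}$. It is called a \emph{cocycle deformation} of $A$, or quasi-isomorphic to $A$. This relation is symmetric.

\section{Yetter-Drinfeld hypercohomology}\label{sec:1}

Let $\mathrm{Bar}(R)=(\cdots\to R^{\ot2}\to R\to\Bbbk)$ be the bar complex of the augmented algebra $R$. It is a complex of graded objects of $\yd$, with homology $T_j:=\Tor_j^R(\Bbbk,\Bbbk)$. A subscript $s$ denotes the component of internal degree $s$.

\begin{definition}
Let $J^\bullet$ be an injective resolution of $\Bbbk$ in $\yd$. We set
\[
\HH^n(R)_s:=\mathrm{H}^n\bigl(\operatorname{Tot}\Hom_{\YD}(\mathrm{Bar}(R)_s,J^\bullet)\bigr).
\]
\end{definition}

\begin{remark}\label{rem:ss}
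The group $\mathrm{H}^n_{\YD}(R,\Bbbk)$ of \cite{AAM} is the cohomology of $\Hom_{\YD}(\mathrm{Bar}(R),\Bbbk)$. If $H$ is semisimple and cosemisimple, then $\yd$ is a semisimple category, see \cite[Section 3]{AAM}. In this case $\mathrm{H}^n_{\YD}(R,\Bbbk)=\prod_s\HH^n(R)_s$.

In general there is the hypercohomology spectral sequence $\Ext^i_{\YD}(T_{j,s},\Bbbk)\Rightarrow\HH^{i+j}(R)_s$. Hence, for $s\geq1$, we have $\HH^3(R)_s=0$ whenever
\begin{equation}\label{eq:three}
\Ext^2_{\YD}(T_{1,s},\Bbbk)=0,\qquad \Ext^1_{\YD}(T_{2,s},\Bbbk)=0,\qquad \Hom_{\YD}(T_{3,s},\Bbbk)=0.
\end{equation}
\end{remark}

We need two products of linear maps from tensor powers of $G$ (or of $A$) to tensor powers of $H$. If $u,v$ have the same source, put $u*v:=(u\ot v)\Delta$. This is the convolution when one of them is scalar-valued. If $u,v$ have the same target $H^{\ot q}$, put $(u\smile v)(z\ot z'):=u(z)v(z')$. Let $m_i$ multiply the factors $i$ and $i+1$, and let $\Delta_i$ comultiply the factor $i$.

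Write $\varpi_p$ for the $p$-th power of $\varpi$ under $\smile$ and $\varpi^q$ for its $q$-th power under $*$. On $C_s^{p,q}:=\Hom((G^{\ot p})_s,H^{\ot q})$, for $p,q\geq0$, consider the commuting differentials
\begin{align*}
\partial u&=\varpi^q\smile u+\textstyle\sum_{i=1}^p(-1)^ium_i+(-1)^{p+1}u\smile\varpi^q,\\
\delta u&=\varpi_p*u+\textstyle\sum_{i=1}^q(-1)^i\Delta_iu+(-1)^{q+1}u*\varpi_p.
\end{align*}
This is the bicomplex of Gerstenhaber and Schack \cite{GS} for the map $\varpi$. Its total differential is $D:=\partial+(-1)^p\delta$. The row $q=0$ computes the Hochschild cohomology $\mathrm{H}^\bullet(G,\Bbbk)_s$. Note that $C_s^{0,q}=0$ for $s\geq1$.

The following adapts Taillefer's description \cite{Ta} of Gerstenhaber-Schack cohomology by extensions of Hopf bimodules.

\begin{proposition}\label{pro:GS}
We have $\mathrm{H}^n(\operatorname{Tot}C_s)\cong\HH^n(R)_s$. Moreover $\Tor^G_j(H,H)\cong T_j\ot H$ as graded spaces and $\Tor_j^G(H,\Bbbk)\cong T_j$ as graded $H$-modules.
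\end{proposition}

\begin{proof}
Let $\mathcal T$ be the category of Hopf bimodules over $H$. By \cite{Sc}, the functor $X\mapsto X\ot H$ is a monoidal equivalence $\yd\to(\mathcal T,\ot_H)$. It sends the algebra $R$ to $G$. Hence it sends $\mathrm{Bar}(R)$ to the relative bar complex $N_\bullet$, where $N_p=G^{\ot_Hp}$.

Let $M_p=H\ot G^{\ot p}\ot H$ be the two-sided bar complex. With the outer actions, and the codiagonal coactions induced by $\varpi$, it is a complex in $\mathcal T$. The canonical map $M_\bullet\to N_\bullet$ is a morphism of graded complexes in $\mathcal T$. It is obtained by applying $H\ot_G-$ to
\[
G\ot G^{\ot\bullet}\ot H\longrightarrow G\ot_HN_\bullet.
\]
Each $N_p$ is a Hopf bimodule, hence is free over $H$ on either side. So both sides are free resolutions of the left $G$-module $H$, and $M_\bullet\to N_\bullet$ is a quasi-isomorphism. As these are complexes of free right $H$-modules, it remains one after applying $-\ot_H\Bbbk$. This gives the claims on $\Tor$.

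The forgetful functor from $\mathcal T$ to $H$-bimodules is exact. It has the exact right adjoint $K(X)=H\ot X\ot H$, with diagonal actions and outer coactions. Put $I^q:=K(H^{\ot q})$. The alternating sums of comultiplications give a complex $0\to H\to I^0\to I^1\to\cdots$ in $\mathcal T$, which is exact because the counit contracts it. By adjunction,
\[
\Ext^i_{\mathcal T}(M_{p,s},I^q)\cong\Ext^i_{H,H}(M_{p,s},H^{\ot q}).
\]
Since $M_{p,s}$ is a free bimodule, this is zero for $i>0$ and is $C_s^{p,q}$ for $i=0$. The differentials of $M_\bullet$ and $I^\bullet$ induce $\partial$ and $\delta$. Therefore $\operatorname{Tot}C_s$ computes the hyper-$\Ext$ groups in $\mathcal T$ from $M_{\bullet,s}\simeq N_{\bullet,s}$ to $H$. These are the groups $\HH^n(R)_s$.
\end{proof}

\begin{corollary}\label{coro:H2}
Let $s\geq1$. If $\Hom_H(T_{2,s},\Bbbk)=0$ and $\Ext^1_H(T_{1,s},\Bbbk)=0$, then $\mathrm{H}^2(G,\Bbbk)_s=0$.
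\end{corollary}

\begin{proof}
Use the change of rings spectral sequence $\Ext^i_H(\Tor^G_j(H,\Bbbk)_s,\Bbbk)\Rightarrow\mathrm{H}^{i+j}(G,\Bbbk)_s$.
\end{proof}

\section{Approximate splittings}\label{sec:2}

Filter $A^{\ot p}$ by total degree. A linear map $u:A^{\ot p}\to H^{\ot q}$ has \emph{order $\geq s$} if it vanishes on $(A^{\ot p})_{(s-1)}$. It then induces an element $\bar u\in C_s^{p,q}$, its \emph{symbol}. Every element of $C^{p,q}_s$ is a symbol, and $\bar u=0$ if and only if $u$ has order $\geq s+1$.

Under $*$ and $\smile$, orders add and symbols multiply. Taking symbols also commutes with composition with the $m_i$ and the $\Delta_i$. A linear form $\eps+v$ with $v$ of order $\geq1$ is convolution invertible, by the geometric series.

\begin{definition}
Let $\pi:A\to H$ and $\sigma:A\ot A\to\Bbbk$ be linear maps with $\pi|_H=\id$ and $\sigma|_{H\ot H}=\eps$. Put $\pi_2=\pi\smile\pi$, $\pi_3=\pi_2\smile\pi$, $\sigma_L=(\sigma\ot\eps)*\sigma m_1$ and $\sigma_R=(\eps\ot\sigma)*\sigma m_2$. The \emph{defects} of $(\pi,\sigma)$ are
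\[
\alpha=\pi*\pi-\Delta\pi,\qquad \beta=\sigma*\pi m-\pi_2*\sigma,\qquad \gamma=\sigma_L-\sigma_R.
\]
We call $(\pi,\sigma)$ an \emph{$s$-splitting} if all three have order $\geq s$, and a \emph{splitting} if all three vanish.
\end{definition}

Every pair as in the definition is a $1$-splitting. The symbols of $\pi$ and $\sigma$ in degree zero are $\varpi$ and $\eps$.

\begin{lemma}\label{lem:cocycle}
If $(\pi,\sigma)$ is an $s$-splitting, $s\geq1$, then $(\bar\alpha,\bar\beta,\bar\gamma)\in C_s^{1,2}\oplus C_s^{2,1}\oplus C_s^{3,0}$ is a $3$-cocycle of $\operatorname{Tot}C_s$.
\end{lemma}

\begin{proof}
We must prove
\[
\delta\bar\alpha=0,\qquad\partial\bar\alpha+\delta\bar\beta=0,\qquad\partial\bar\beta=\delta\bar\gamma,\qquad\partial\bar\gamma=0.
\]
Each of these is the symbol of an exact identity. The first comes from coassociativity, which gives
\[
\pi*\alpha-\Delta_1\alpha+\Delta_2\alpha-\alpha*\pi=0.
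\]

For the second, the multiplicativity of $\Delta$ in $A$ and in $H$ yields
\[
\Delta\pi m=\pi m*\pi m-\alpha m,\qquad \Delta\pi_2=\pi_2*\pi_2-\alpha\smile\Delta\pi-(\pi*\pi)\smile\alpha.
\]
Hence
\[
\Delta\beta=\beta*\pi m+\pi_2*\beta-\sigma*\alpha m+\bigl(\alpha\smile\Delta\pi+(\pi*\pi)\smile\alpha\bigr)*\sigma.
\]

For the third, use the definition of $\beta$ twice to get each of
\begin{align*}
\sigma_L*\pi mm_1-\pi_3*\sigma_L&=(\sigma\ot\eps)*\beta m_1+(\beta\smile\pi)*\sigma m_1,\\
\sigma_R*\pi mm_2-\pi_3*\sigma_R&=(\eps\ot\sigma)*\beta m_2+(\pi\smile\beta)*\sigma m_2.
\end{align*}
Since $mm_1=mm_2$, the symbol of the difference reads $-\delta\bar\gamma=-\partial\bar\beta$.

For the fourth, write $\sigma_{12,3}$ for the form $x\ot y\ot z\ot w\mapsto\sigma(xy,z)\eps(w)$, and similarly for other indices. Then
\[
(\gamma\ot\eps)*\sigma_{123,4}+\sigma_{2,3}*\gamma m_2+(\eps\ot\gamma)*\sigma_{1,234}=\sigma_{1,2}*\gamma m_1+\sigma_{3,4}*\gamma m_3.
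\]
Indeed $\sigma_{1,2}$ commutes with $\sigma_{3,4}$, and both sides telescope to
\[
\sigma_{1,2}*\sigma_{12,3}*\sigma_{123,4}-\sigma_{3,4}*\sigma_{2,34}*\sigma_{1,234}.\qedhere
\]
\end{proof}

The induction below follows the scheme of \cite[Proposition 2.3]{EG} and \cite[Theorem 3.2]{AAM}, where only a reassociator has to be corrected.

\begin{proposition}\label{pro:lift}
Let $s_0\geq1$. If $A$ has an $s_0$-splitting and $\HH^3(R)_s=0$ for all $s\geq s_0$, then $A$ has a splitting.
\end{proposition}

\begin{proof}
Let $(\pi,\sigma)$ be an $s$-splitting with $s\geq s_0$. By Lemma \ref{lem:cocycle} and Proposition \ref{pro:GS}, there are $u:A\to H$ and $v:A\ot A\to\Bbbk$ of order $\geq s$ such that
\[
(\bar\alpha,\bar\beta,\bar\gamma)=D(\bar u,\bar v)=(-\delta\bar u,\ \partial\bar u+\delta\bar v,\ \partial\bar v).
\]
Replace $(\pi,\sigma)$ by $(\pi+u,\sigma+v)$. In the new defects, the terms of degree at least two in $(u,v)$ have order $\geq2s\geq s+1$. The linear terms have order $\geq s$, with symbols
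\begin{align*}
\varpi*\bar u+\bar u*\varpi-\Delta\bar u&=\delta\bar u,\\
\bar v*\varpi_2-\varpi_2*\bar v+\bar um-\varpi\smile\bar u-\bar u\smile\varpi&=-\delta\bar v-\partial\bar u,\\
\bar v\ot\eps+\bar vm_1-\eps\ot\bar v-\bar vm_2&=-\partial\bar v.
\end{align*}
So the new pair is an $(s+1)$-splitting. The correction made at step $s$ vanishes in filtration degree $<s$. Hence the process stabilizes on every element, and its limit is a splitting.
\end{proof}

\section{Ad-invariant case}\label{sec:3}

In this section $H$ has an \emph{ad-invariant integral}. By this we mean a form $\lambda\in H^*$ such that
\[
\lambda(1)=1,\qquad h_1\lambda(h_2)=\lambda(h)1,\qquad\lambda(h_1h'S(h_2))=\eps(h)\lambda(h').
\]
All group algebras and all commutative cosemisimple Hopf algebras have one. So does every semisimple and cosemisimple $H$: take a retraction in $\yd$ of the unit $\Bbbk\to(H,\mathrm{ad},\Delta)$.

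Let $\star$ be the usual convolution of $H$-valued maps. The form $\tau^{-1}$ below is the analogue of the gauge transformation $(\lambda\xi)^{-1}$ of Ardizzoni, Beattie and Menini \cite{ABM}, for a projection that need not be bilinear. The point of the lemma is the estimate $2s$. A related use of the integral, at the linear level, is Bichon's comparison of Gerstenhaber-Schack and Hochschild cohomology \cite{Bi}.

\begin{lemma}\label{lem:double}
Let $\pi:A\to H$ be a coalgebra projection such that $\theta:=\pi m-\pi_2$ has order $\geq s$, where $s\geq1$. Put $\tau:=\lambda\circ(\pi m\star S\pi_2)$.
\begin{enumerate}
\item The pair $(\pi,\tau^{-1})$ is a $2s$-splitting.
\item If $\mathrm{H}^2(G,\Bbbk)_s=0$, there is a coalgebra projection $\pi'$ such that $\pi'm-\pi'_2$ has order $\geq s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\pi_2$ is a coalgebra map, $\tau=\eps+\mu$, where $\mu:=\lambda\circ(\theta\star S\pi_2)$ has order $\geq s$. Clearly $\alpha=0$. For $z\in A\ot A$ we have
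\[
\Delta(\pi m\star S\pi_2)(z)=\pi m(z_1)S\pi_2(z_4)\ot\pi m(z_2)S\pi_2(z_3).
\]
Applying $\id\ot\lambda$ gives $\tau(z)1=\pi m(z_1)\tau(z_2)S\pi_2(z_3)$. Therefore
\begin{equation}\label{eq:tau}
\tau*\pi_2=\pi m*\tau,
\end{equation}
which means that $\beta=0$.

It remains to estimate $\gamma$. By associativity,
\[
\pi\smile\theta-\theta m_1+\theta m_2-\theta\smile\pi=0.
\]
Apply the operator $u\mapsto\lambda\circ(u\star S\pi_3)$ to this identity. By ad-invariance, $\pi\smile\theta$ goes to $\eps\ot\mu$. By the antipode axiom, $\theta\smile\pi$ goes to $\mu\ot\eps$. The maps
\[
\pi_2m_1-\pi_3=\theta\smile\pi,\qquad \pi_2m_2-\pi_3=\pi\smile\theta
\]
have order $\geq s$, so $\theta m_i$ goes to $\mu m_i$ up to a term of order $\geq2s$. We conclude that
\begin{equation}\label{eq:mu}
\eps\ot\mu-\mu m_1+\mu m_2-\mu\ot\eps\quad\text{has order}\geq2s.
\end{equation}
Modulo terms of order $\geq2s$, we have $\tau^{-1}\equiv\eps-\mu$, and so $\gamma$ is congruent to the map in \eqref{eq:mu}.

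(2) By \eqref{eq:mu} we have $\partial\bar\mu=0$. Hence $\bar\mu=\partial\bar\nu$ for some $\nu\in A^*$ of order $\geq s$. The map $\pi':=(\eps+\nu)*\pi*(\eps+\nu)^{-1}$ is a coalgebra projection, and $\pi'-\pi$ has order $\geq s$ and symbol $-\delta\bar\nu$. By \eqref{eq:tau}, $\bar\theta=-\delta\bar\mu$. So the symbol of $\pi'm-\pi'_2$ is $-\delta\bar\mu+\partial\delta\bar\nu=0$.
\end{proof}

\begin{proposition}\label{pro:double}
Let $d\geq1$ and assume $\mathrm{H}^2(G,\Bbbk)_s=0$ for $0<s<d$. Then $A$ has a $2d$-splitting.
\end{proposition}

\begin{proof}
The integral makes $H$ cosemisimple after every field extension. Thus $H$ is the coradical of $A$ and is separable. A coalgebra with separable coradical has a coalgebra projection onto it \cite[Theorem 5.4.2]{Mo}. Such a projection satisfies the hypothesis of Lemma \ref{lem:double} with $s=1$. Apply part (2) for $s=1,\dots,d-1$, and then part (1) for $s=d$.
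\end{proof}

\section{Hopf coradical}\label{sec:4}

\begin{theorem}\label{teo:main}
Let $A$ be a Hopf algebra over any field, with a filtration over a Hopf subalgebra $H$, for instance the standard filtration over its Hopf coradical. Write $\gr A=R\#H$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\HH^3(R)_s=0$ for all $s\geq1$.
\item[(b)] $H$ has an ad-invariant integral, and there is $d\geq1$ such that $\mathrm{H}^2(\gr A,\Bbbk)_s=0$ for $0<s<d$ and $\HH^3(R)_s=0$ for $s\geq2d$.
\end{enumerate}
Then there are a cocycle $\sigma$, trivial on $H\ot H$, and a connected filtered bialgebra $E$ in $\yd$ such that
\[
A^\sigma\cong E\#H,\qquad \gr E\cong R\ \text{ as bialgebras in }\yd.
\]
If the filtration of $A$ is the standard one, then that of $E$ is the coradical filtration.
\end{theorem}

\begin{proof}
By Propositions \ref{pro:lift} and \ref{pro:double}, $A$ has a splitting $(\pi,\sigma)$. The form $\sigma$ is invertible because $\sigma-\eps$ has order $\geq1$. Evaluating $\gamma=0$ on $x\ot1\ot1$ and on $1\ot1\ot x$ shows that $\sigma(-,1)$ and $\sigma(1,-)$ are idempotents of $A^*$. So is $\eps\pi$, since $\alpha=0$. These three forms agree with $\eps$ on $H$, so they are invertible and hence equal to $\eps$. Thus $\sigma$ is a cocycle and $\pi$ is a coalgebra map.

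The equation $\beta=0$ now says that $\pi:A^\sigma\to H$ is multiplicative. As $\sigma$ is trivial on $H\ot H$, $H$ is a Hopf subalgebra of $A^\sigma$. By Radford's theorem, $A^\sigma\cong E\#H$ with $E=(A^\sigma)^{\mathrm{co}\,\pi}$.

The forms $\sigma^{\pm1}-\eps$ have order $\geq1$, so $\sigma*m*\sigma^{-1}-m$ lowers the filtration degree. Hence $\gr A^\sigma=G$, and $\pi$ induces $\varpi$. Each $A_{(n)}$ is a Hopf subbimodule of $A^\sigma$, so it equals $E_{(n)}\#H$ with $E_{(n)}:=E\cap A_{(n)}$. Taking coinvariants of Hopf modules is exact, and therefore $\gr E=G^{\mathrm{co}\,\varpi}=R$. This identification respects all structure maps, since on both sides they are given by the same formulas in the multiplication, the comultiplication, the projection and $S_H$.

Finally, $E$ is connected because $E_{(0)}=\Bbbk$. In the standard case $\gr E=R$ is coradically graded, which gives the last assertion.
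\end{proof}

\begin{corollary}\label{coro:ss}
Let $A$ be a Hopf algebra whose coradical is a semisimple Hopf subalgebra, and let $R$ be its diagram. Choose $d$ such that $\Tor^R_2(\Bbbk,\Bbbk)$ vanishes in degrees $<d$; one can always take $d=2$. If $\mathrm{H}^3_{\YD}(R,\Bbbk)$ vanishes in internal degrees $\geq2d$, then the conclusion of Theorem \ref{teo:main} holds.
\end{corollary}

\begin{proof}
Apply Remark \ref{rem:ss}, Corollary \ref{coro:H2} and Theorem \ref{teo:main}(b).
\end{proof}

This contains \cite[Theorem 5.6]{AAM}. To pass from $E$ to $R$ we borrow the rigidity argument of Angiono, Kochetov and Mastnak \cite{AKM}.

\begin{corollary}
In Theorem \ref{teo:main}, assume also that $R$ is the Nichols algebra of $V:=R_1$ and that $\Hom_{\YD}(T_2,V)=0$. Then $A$ is a cocycle deformation of $\gr A$.
\end{corollary}

\begin{proof}
Since $P(R)=V$, we have $P(E)=E_{(1)}\cap\ker\eps\cong V$. This gives a bialgebra map $f:T(V)\to E$. Let $I$ be the kernel of $T(V)\to R$, and suppose that $n$ is minimal with $f(I_n)\neq0$. As $I$ is a graded coideal, $f(I_n)\subseteq P(E)$. So $f$ induces a nonzero morphism from $T_{2,n}=I_n/(VI_{n-1}+I_{n-1}V)$ to $V$, a contradiction. Hence $f$ factors through a filtered map $R\to E$. Its associated graded map is the identity, so it is an isomorphism.
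\end{proof}

The best conceivable form of Theorem \ref{teo:main} would have no hypothesis at all, and \S\ref{sub:sharp} shows that this is false. The examples there are infinite-dimensional or have positive characteristic. Whether every finite-dimensional Hopf algebra in characteristic zero satisfies the conclusion is not settled here.

\section{Examples}\label{sec:5}

\subsection{Cases where the hypothesis is automatic}
Here the filtration is the standard one and $V:=R_1$.

\begin{proposition}
The conclusion of Theorem \ref{teo:main} holds in each of the following cases.
\begin{enumerate}
\item $H$ has an ad-invariant integral, $\Ext^1_H(V,\Bbbk)=0$, $R$ is generated by $V$, and for some $N\geq2$ both $T_2$ and $T_3$ are concentrated in degrees $N\leq s<2N$.
\item $H=\bigoplus_{r\in\mathbb R}H^r$ for subcoalgebras $H^r$ with $1\in H^0$, $H^rH^{r'}\subseteq H^{r+r'}$ and $S(H^r)\subseteq H^{-r}$, and the coefficients of the comodule $V$ lie in $\bigoplus_{r>0}H^r$.
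\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Corollary \ref{coro:H2} and \eqref{eq:three}, condition (b) holds with $d=N$.

(2) The decomposition of $H$ makes $\yd$ a product of categories indexed by $\mathbb R$, and the indices add under tensor products. Since $R_s$ embeds in $V^{\ot s}$, the complex $\mathrm{Bar}(R)_s$ has no component of index $0$ when $s\geq1$. So (a) holds.
\end{proof}

Case (1) includes every Hopf algebra whose coradical is a semisimple Hopf subalgebra and whose diagram is Koszul or $N$-Koszul, whatever $\mathrm{H}^3_{\YD}(R,\Bbbk)$ may be. Case (2) includes $H=\mathcal O_q(GL_n)$, at roots of unity and in positive characteristic too, when $V$ is a polynomial comodule with no component of degree zero.

\subsection{Sharpness}\label{sub:sharp}
We give one example for each condition in \eqref{eq:three}, in which the other two conditions hold in all degrees but the conclusion fails. In all of them $H$ is the Hopf coradical of $A$.

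The Hopf subalgebras of $A$ and of $A^\sigma$ are the same subspaces. Hence an isomorphism $A^\sigma\cong E\#H$ with $E$ connected, for any cocycle $\sigma$, would give a bialgebra projection $\pi:A^\sigma\to H^\sigma$. In each case we assume that $\sigma$ and $\pi$ exist and reach a contradiction.

Let $Z$ be the algebra $A$ with multiplication $\sigma*m$. Then $\Delta$ is an algebra map both from $Z$ to $Z\ot A$ and from $Z$ to $A^\sigma\ot Z$. For a linear form $\nu$ on a Hopf subalgebra $B$, put $l_\nu=\id*\nu$ and $r_\nu=\nu*\id$. Let $x\in A$ be primitive with $[x,B]\subseteq B$. Denote by $\eta_x,\tilde\eta_x,\eta'_x:B\to B$ the commutators with $x$ in $A$, $Z$ and $A^\sigma$, respectively. We have $\sigma^{-1}(x,-)=-\sigma(x,-)$ and $\sigma^{-1}(-,x)=-\sigma(-,x)$. Thus the form $\nu_x:=\sigma(x,-)-\sigma(-,x)$ satisfies
\begin{equation}\label{eq:eta}
\tilde\eta_x=\eta_x+r_{\nu_x}=\eta'_x+l_{\nu_x}.
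\end{equation}

\begin{example}
Let $\Bbbk=\mathbb C$ and $H=u_q(\mathfrak{sl}_2)^*$, with $q$ of odd order at least $3$. This Hopf algebra is generated by the coefficients of a two-dimensional simple comodule. The grading of $u_q(\mathfrak{sl}_2)$ by the root lattice gives a nonzero map $\eta:H\to H$ which is a derivation and a coderivation. Let $A$ be the Ore extension $H[x;\eta]$, with $x$ primitive. Its diagram is $R=\Bbbk[x]$, with trivial action and coaction. So $T_2=T_3=0$ and $\mathrm{H}^3_{\YD}(R,\Bbbk)=0$.

Finite-dimensional Hopf algebras in characteristic zero have no nonzero primitive elements. Hence $\pi(x)=0$, and $\eta'_x=\pi\eta'_x=0$ on $B=H$. By \eqref{eq:eta}, $l_{\nu_x}=\tilde\eta_x$ is a derivation of $H$ for the product $\sigma*m$. Applying $\eps$ to the Leibniz rule and cancelling $\sigma$ shows that $\nu_x$ is primitive in $H^*$. Thus $\nu_x=0$, and \eqref{eq:eta} gives $\eta=0$, a contradiction.
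\end{example}

\begin{example}\label{ex:E2}
Let $\operatorname{char}\Bbbk=0$ and $H=\Bbbk[g^{\pm1}]$. Let $A$ be generated by $g^{\pm1},a,b$, with
\begin{gather*}
[a,g]=g^2-g,\qquad[b,g]=g-1,\qquad[a,b]=b-a,\\
\Delta g=g\ot g,\qquad\Delta a=a\ot1+g\ot a,\qquad\Delta b=b\ot1+g^{-1}\ot b.
\end{gather*}
This is a known quantization of the Euclidean group of the plane, cf.\ \cite{Ma}. As an algebra it is the smash product of $H$ with the enveloping algebra of the Lie algebra spanned by the vector fields $(g^2-g)\frac{d}{dg}$ and $(g-1)\frac{d}{dg}$. Its diagram is $R=\Bbbk[a,b]$, with trivial action. So $T_3=0$ and $\mathrm{H}^3_{\YD}(R,\Bbbk)=0$. Also $\Ext^2_{\YD}=0$, because $\yd$ is a product of copies of the category of $\Bbbk[g^{\pm1}]$-modules. Hence $\HH^3(R)_s=0$ for $s\neq2$.

Since $\mathrm{H}^2(\mathbb Z,\Bbbk^\times)=0$, we may replace $\sigma$ by a cohomologous cocycle which is trivial on $H\ot H$. We now compute in $Z$. An element $z$ with $\Delta z=z\ot g^i$ is a multiple of $g^i$. Applying the algebra map $\Delta:Z\to Z\ot A$ to the three commutators in turn, we find scalars $\kappa,\kappa'$ with
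\[
[a,g]=g^2-\kappa g,\qquad[b,g]=\kappa'g-1,\qquad[a,b]\in\kappa b-\kappa'a+\Bbbk.
\]
In the Jacobi identity $[[a,b],g]=[a,[b,g]]-[b,[a,g]]$, the coefficients of $g$ give $2\kappa\kappa'=2$.

On the other hand, $(\pi\ot\id)\Delta$ defines a $\mathbb Z$-grading of the algebra $Z$ in which $g$ has degree $1$. We have $\pi(a)=t(g-1)$ for some $t\in\Bbbk$, and then $a+t$ has degree $1$. So $[a,g]$ is homogeneous of degree $2$ and $\kappa=0$, a contradiction.
\end{example}

These two examples show that $\mathrm{H}^3_{\YD}$ cannot replace $\HH^3$ in Theorem \ref{teo:main}. Example \ref{ex:E2} also shows that the bound $2d$ is optimal for $d=1$. It remains to treat $d\geq2$.

\begin{proposition}\label{pro:sharp}
Let $H\neq\Bbbk$ be semisimple and cosemisimple, and let $d\geq2$. There is a Hopf algebra $A$ with a filtration over $H$ such that $\mathrm{H}^2(\gr A,\Bbbk)_s=0$ for $0<s<d$ and $\HH^3(R)_s=0$ for $s>2d$, but no cocycle deformation of $A$ is isomorphic to $E\#H$ with $E$ connected.
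\end{proposition}

\begin{proof}
Let $u$ be the $n\times n$ coefficient matrix of a nontrivial simple $H$-comodule. Let $B$ be the free product of $H$ with the free algebra on the space $U$ with basis $a_1,\dots,a_n,b_1,\dots,b_n,c$. Make $B$ a bialgebra by declaring the block matrix
\[
X=\begin{pmatrix}1&a&c\\0&u&b\\0&0&1\end{pmatrix}
\]
multiplicative, that is, $\Delta X_{ij}=\sum_kX_{ik}\ot X_{kj}$ and $\eps(X_{ij})=\delta_{ij}$. It is graded by $\deg H=0$, $\deg a_i=\deg b_i=1$ and $\deg c=2$. The map $f\mapsto f(X)$ is a representation of the algebra $B^*$.

Let $\phi,\psi\in B^*$ be the $\eps$-derivations with $\phi(a_1)=1$ and $\psi(b_1)=1$ that vanish on $H$ and on the remaining generators. Put $\zeta=[\phi,\psi]$. Then $\zeta(X)$ is the matrix unit in the upper right corner, which commutes with $X$. So the derivation $l_\zeta-r_\zeta$ vanishes on generators and is zero. For all $f,f'\in B^*$ we have
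\begin{equation}\label{eq:lr}
[l_f,l_{f'}]=l_{[f,f']},\qquad[r_f,r_{f'}]=-r_{[f,f']},\qquad[l_f,r_{f'}]=0.
\end{equation}
Hence $\eta_x:=l_\phi-r_\phi$ and $\eta_y:=l_\psi-r_\psi$ commute. Both are derivations and coderivations of $B$.

Let $A$ be the smash product of $B$ with $\Bbbk[x,y]$ for this action, with $x,y$ primitive and of filtration degree $d-1$. It is a bialgebra with coradical $H$, so it is a Hopf algebra by \cite[Lemma 5.2.10]{Mo}; the same holds for $B$. We have $G=B\ot\Bbbk[x,y]$.

The sequence $0\to B\ot U\ot H\to B\to H\to0$ is a free resolution. By the K\"unneth formula and Proposition \ref{pro:GS},
\[
T_j\ot H\cong\bigl(H\ot\Lambda^j(x,y)\bigr)\oplus\bigl(H\ot U\ot H\ot\Lambda^{j-1}(x,y)\bigr).
\]
So all the $T_j$ lie in degrees $\leq2d$, and $T_2$ lies in the degrees $d$, $d+1$ and $2d-2$, each at least $d$. The two vanishing statements follow from Corollary \ref{coro:H2} and \eqref{eq:three}.

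Now suppose that $\sigma$ and $\pi$ exist. Put $\phi'=\phi-\nu_x$ and $\psi'=\psi-\nu_y$. By \eqref{eq:eta},
\[
\tilde\eta_x=l_\phi-r_{\phi'},\qquad\eta'_x=l_{\phi'}-r_{\phi'},
\]
and similarly for $y$. In $Z$ the commutator $[x,y]$ is the scalar $\sigma(x,y)-\sigma(y,x)$, so $\tilde\eta_x$ and $\tilde\eta_y$ commute. By \eqref{eq:lr} this gives $[\phi',\psi']=\zeta$.

The cosemisimple coalgebra $H$ has no nonzero primitive elements, so $\pi(x)=\pi(y)=0$. Thus $\pi\eta'_x=\pi\eta'_y=0$. In particular $\phi'$ and $\psi'$ commute with the idempotent $\lambda\pi\in B^*$, where $\lambda$ is the normalized integral of $H$.

The idempotent matrix $\lambda\pi(X)$ is block upper triangular with diagonal $(1,0,1)$. Its image $W$ is therefore two-dimensional, and the vectors of $W$ with last coordinate zero form the line spanned by the first basis vector $e$. Since $\phi'(1)=\psi'(1)=0$, the matrices $\phi'(X)$ and $\psi'(X)$ have zero first column and zero last row. They preserve $W$, so they send $W$ into $\Bbbk e$ and kill $e$. Hence their commutator $\zeta(X)$ vanishes on $W$. This is absurd, because $W$ contains a vector with nonzero last coordinate.
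\end{proof}

\begin{remark}
Let $H$ be the group algebra of a cyclic group $\langle g\rangle$ whose order $n\geq2$ is invertible in $\Bbbk$. The construction and the contradiction above work equally with $u=(g)$ and the commutative algebra $B=H[a,b,c]$.

In characteristic zero and for $d=2$, the diagram $R$ is the graded coordinate algebra of the product of the Heisenberg group and the additive plane. It is coradically graded, and $T_3$ lies in degrees $\leq4$. So the bound $4$ in Corollary \ref{coro:ss} is attained by a coradical filtration.

In characteristic $p$ one can further divide by $a^p,b^p,c^p,x^p,y^p$, since $\phi^p=\psi^p=0$. This gives an example of dimension $np^5$. In particular, the expectation stated after \cite[Theorem 5.6]{AAM} cannot hold in positive characteristic.
\end{remark}

\end{document}
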